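\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Imag}{\mathop{\rm Im}\nolimits}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\begin{center}
{\large\bf Supersymmetry implies the harmonic function rule:\\
composite $M$-branes on products of Ricci-flat spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The supersymmetry (SUSY) equations of $D=11$ supergravity are studied for
any number of composite $M2$ and $M5$ branes on a warped product of
Ricci-flat spaces over a Riemannian base. The base metric, the warp factors
and the brane potentials are unknown, and the intersection matrix is only
assumed to be non-degenerate. We prove that a single Killing spinor, under a
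mild condition on one-dimensional factors, forces the orthogonal intersection
rule and the harmonic function rule for every brane containing the time
direction. Under the usual restriction on intersections the Euclidean branes
are classified as well. They are given either by holomorphic functions on
K\"ahler factors of the base or by one explicit family of type $A_2$. For all
these solutions a single formula expresses the fraction of SUSY that survives
dimensional reduction through numbers of chiral parallel spinors.
\end{abstract}

\section{Introduction}

Ivashchuk \cite{Iv0} decomposed the SUSY equations of $D=11$ supergravity
\cite{CJS} on a manifold $M_0\times M_1\times\dots\times M_n$ with a
block-diagonal metric. He applied the decomposition to the harmonic $M2$ and
$M5$ solutions on two Ricci-flat spaces and found Killing spinors accounting
for the fractions
\begin{equation}\label{old}
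\N=n_0(c)\,n_1/32,\qquad \N=n_0\,n_1(c)/32,
\end{equation}
where $n_i$ and $n_i(c)$ count parallel and chiral parallel spinors on $M_i$.
A sufficient condition for any number of orthogonally intersecting harmonic
branes was proved in \cite{Iv1}. The fractions for two and three branes were
computed case by case in \cite{Iv1,GI}. For flat factors see \cite{BREJS}.

These works start from a harmonic superposition \cite{PT,Ts,GKT} and look for
its spinors. The composite ansatz has many other solutions, including those
whose intersections are governed by Lie algebras and hyperbolic Kac--Moody
algebras \cite{IM1,IM2,IM3}. Here we ask which of \emph{all} its solutions are
supersymmetric.

Tseytlin \cite{Ts} suggested that the harmonic function rule should follow
from the existence of a Killing spinor. Argurio, Englert and Houart \cite{AEH}
derived it from the field equations, assuming a conformally flat base and
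algebraic conditions of extremality and zero binding energy. Kaya \cite{Kaya}
integrated the SUSY equations for fields depending on one radial variable,
with the brane projections imposed on the spinor. The closest converse known
to us is that of Fei, Guo and Phong \cite{FGP}, who give necessary and
sufficient conditions for supersymmetry of membrane-type warped products
$M^3\times M^8$.

In this paper the number of branes is arbitrary. No symmetry or curvature
condition on the base, no relation between the unknown functions and no
projection on the spinor is assumed. The results are:
({\bf i}) a derivation of the intersection rule and the harmonic function rule
from supersymmetry (Theorem 1);
({\bf ii}) a classification of the Euclidean branes that can accompany them
(Theorem 2);
({\bf iii}) the converse, with an extension of (\ref{old}) to every solution
in the classification (Theorem 3).
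Section 4 contains examples and shows that the non-degeneracy hypothesis
cannot be dropped.

\section{Basic notations}

\subsection{Product of manifolds}

Let $M=M_0\times M_1\times\dots\times M_n$, where the factors are connected
oriented spin manifolds of dimensions $d_i\ge1$ with $\sum_{i=0}^n d_i=11$.
The metric is
\begin{equation}\label{metric}
g=h+\sum_{i=1}^n e^{2\phi^i(x)}g^i,\qquad x\in M_0 .
\end{equation}
Here $h$ is an arbitrary Riemannian metric on $M_0$. The metrics $g^i$,
$i\ge1$, are Ricci-flat; one is Lorentzian and the others are Riemannian.
We write $h=e^{2\gamma}g^0$, with $\gamma$ to be chosen later.

For $I\subset\{1,\dots,n\}$ let $\bar I$ be the complement and
$d(I)=\sum_{i\in I}d_i$. Let $\tau(I)$ be the product of the volume forms of
$g^i$, $i\in I$, taken with either orientation.

\subsection{Branes and the intersection matrix}

The branes $s\in S=S_e\sqcup S_m$ are labelled by distinct sets $I_s$.
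The number $r_s=d(I_s)$ is $3$ for electric and $6$ for magnetic branes.
The $4$-form is
\begin{equation}\label{form}
F=\sum_{s\in S}F^s,\qquad
F^s=\begin{cases} d\Phi_s\wedge\tau(I_s), & s\in S_e,\\
*\,(d\Phi_s\wedge\tau(I_s)), & s\in S_m,\end{cases}
\end{equation}
where $\Phi_s$ are functions on $M_0$. Every brane is assumed to be present, in
the sense that $d\Phi_s\ne0$ on a dense open set. For analytic fields this
means that $\Phi_s$ is not constant. To \emph{reorient} a brane is to change
the signs of both $\tau(I_s)$ and $\Phi_s$, which leaves $F$ unchanged.

A brane is \emph{Lorentzian} ($s\in L$) if $I_s$ contains the Lorentzian
factor, and \emph{Euclidean} ($s\in E$) otherwise. With $\delta^i_I$ the
indicator of $i\in I$, put
\begin{gather}
U_s=\sum_{i\in I_s}d_i\phi^i,\qquad f_s=e^{-U_s}d\Phi_s,\qquad
\lambda^i_s=\delta^i_{I_s}-\frac{r_s}{9},\\
A_{st}=\sum_{i\in I_s}d_i\lambda^i_t=d(I_s\cap I_t)-\frac{r_sr_t}{9}.
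\label{A}
\end{gather}
This is the matrix of scalar products of brane vectors used in
\cite{IM1,IM2}. One has $A_{ss}=2$ and $A_{st}\in\{-2,-1,0,1\}$ for $s\ne t$.
The orthogonal intersection rule is $A_{st}=0$. Our main hypothesis is
\begin{equation}\label{nondeg}
\det A\ne0 .
\end{equation}
It implies that the indicators $\delta_{I_s}$ are linearly independent.

\medskip
{\bf Remark 1.} Suppose $A_{st}\le0$ for all $s\ne t$. Then (\ref{nondeg})
is automatic if $d_0\ge3$, and also if $d_0=2$ and $E=\emptyset$.

Indeed, $A$ is the Gram matrix of the indicator vectors
$\alpha_s\in\R^{11-d_0}$ of the worldvolume directions for the form
$q(v)=\sum v_a^2-\frac19(\sum v_a)^2$. This form is positive definite for
$d_0\ge3$. For $d_0=2$ it is semidefinite, with radical spanned by
$(1,\dots,1)$. If $Ax=0$ and $x\ne0$, then $v=\sum|x_s|\alpha_s$ is non-zero
and $q(v)\le x^TAx=0$. So $d_0=2$ and all components of $v$ are equal. But if
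$E=\emptyset$, the time component is $\sum|x_s|$, while the nine components add
up to at most $6\sum|x_s|$.

\subsection{Gamma-matrices}

Spinors are real with $32$ components. Vectors and forms act by Clifford
multiplication, $XY+YX=2\langle X,Y\rangle$, and we identify vectors with
$1$-forms. By rescaling frames we identify the spinors of $g$ with those of the
direct product metric $g^0+\sum g^i$. The orientation is chosen so that
$*\Omega$ acts as $-\Omega$ for $7$-forms $\Omega$.

Let $\Gamma_s$ be the product of the frame gamma-matrices along $I_s$, ordered
according to $\tau(I_s)$. Counting transpositions gives
\begin{equation}\label{gam}
\Gamma_s^2=\begin{cases}+1,& s\in L,\\ -1,& s\in E,\end{cases}
\qquad \Gamma_s\Gamma_t=(-1)^{A_{st}}\Gamma_t\Gamma_s .
\end{equation}
Vectors tangent to $M_0$ anticommute with electric $\Gamma_s$ and commute with
magnetic $\Gamma_s$. Products of two such vectors commute with every
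$\Gamma_s$. Non-zero vectors tangent to $M_0$ act invertibly.

\medskip
{\bf Lemma 1.} {\em Let $X\Gamma_s\eta=Y\eta$, where $\eta\ne0$,
$X,Y\in T_xM_0$ and $X\ne0$.

{\rm(a)} If $s\in L$, then $\Gamma_s\eta=c\eta$ and $Y=cX$ with $c=\pm1$.

{\rm(b)} If $s\in E$, then $Y\perp X$, $|Y|=|X|$ and $\Gamma_s\eta=\beta\eta$
for the unit simple bivector $\beta=XY/|X|^2$.}

\medskip
{\bf Proof.} (a) Split $\eta=\eta_++\eta_-$ into eigenvectors of $\Gamma_s$.
The two sides of $(X-Y)\eta_+=(X+Y)\eta_-$ lie in different eigenspaces, so
both vanish. At least one of $X\pm Y$ is non-zero, and the claim follows.

(b) Multiplying the relation by $X$ and by $Y$ gives $XY\eta=|X|^2\Gamma_s\eta$
and $YX\eta=-|Y|^2\Gamma_s\eta$. Hence
$2\langle X,Y\rangle\eta=(|X|^2-|Y|^2)\Gamma_s\eta$. Since $\Gamma_s$ has no
real eigenvector, both coefficients vanish. \qed

\medskip
{\bf Lemma 2.} {\em Let $\beta,\beta'$ be unit simple bivectors of $T_xM_0$
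with $\beta\eta=\Gamma_s\eta$ and $\beta'\eta=\Gamma_t\eta$, where $\eta\ne0$.

{\rm(a)} If $A_{st}$ is odd, then $(\beta\beta'+\beta'\beta)\eta=0$.
In particular the two planes are distinct.

{\rm(b)} If $A_{st}$ is even, then the planes are orthogonal or
$\Gamma_s\eta=\pm\Gamma_t\eta$.}

\medskip
{\bf Proof.} We have $\beta\beta'\eta=\Gamma_t\Gamma_s\eta$ and
$\beta'\beta\eta=\Gamma_s\Gamma_t\eta$. This proves (a), and in case (b) it
gives $[\beta,\beta']\eta=0$.

Let $c_j,s_j$ be the cosines and sines of the principal angles
$\vartheta_1,\vartheta_2\in[0,\pi/2]$ between the planes. Up to signs,
$\beta=e_1e_2$ and $\beta'=(c_1e_1+s_1e_3)(c_2e_2+s_2e_4)$ with orthonormal
$e_a$; terms with $s_j=0$ are omitted. Then $[\beta,\beta']=2\beta\mu$, where
$\mu=c_1s_2e_1e_4+s_1c_2e_3e_2$, so $\mu\eta=0$.

Comparing the norms of the two terms gives $c_1s_2=s_1c_2$, that is
$\vartheta_1=\vartheta_2$. If this angle is $0$ or $\pi/2$ we are done.
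Otherwise $e_1e_4\eta=e_2e_3\eta$. Multiplying by $e_3e_1$ gives
$e_3e_4\eta=e_1e_2\eta$, whence
$\beta'\eta=(c_1^2+s_1^2)\beta\eta=\beta\eta$. \qed

\subsection{Spin connection}

Let $\nabla^{(i)}$ be the spin connection of $g^i$, $i=0,\dots,n$, acting on the
spinors of $M$. These connections commute with one another, and all $\Gamma_s$
are parallel for them. The spin connection of $g$ is \cite{Iv0}
\begin{equation}\label{spin}
D_X=\begin{cases}
\nabla^{(0)}_X+\frac12X\,d\gamma-\frac12d\gamma(X), & X\in TM_0,\\[2pt]
\nabla^{(i)}_X+\frac12X\,d\phi^i, & X\in TM_i,\ i\ge1,
\end{cases}
\end{equation}
with Clifford products taken for $g$. We shall use the standard identity for
the spinor curvature of any metric,
\begin{equation}\label{ric}
\sum_a e^aR(X,e_a)=-\tfrac12\Ric(X).
\end{equation}

\section{SUSY equations}

We normalize $F$ as in \cite{Iv1}; it is $\sqrt2$ times the form used in
\cite{Iv0}. The field equations are the Einstein equations together with
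\begin{equation}\label{max}
dF=0,\qquad d*F=\pm\tfrac12F\wedge F .
\end{equation}
The sign depends on conventions and will not matter. A Killing spinor is a
solution of
\begin{equation}\label{kse}
(D_X+B_X)\eps=0,\qquad B_X=\tfrac1{24}(3FX-XF).
\end{equation}
We call it \emph{adapted} if $\nabla^{(i)}\eps=0$ for all $i\ge1$. The adapted
Killing spinors are those which survive the reduction on
$M_1\times\dots\times M_n$. The spinors found in \cite{Iv0,Iv1,GI} are of this
kind.

\subsection{Reduction to the base}

The form $F^s$ acts as $f_s\Gamma_s$ for $s\in S_e$ and as $-f_s\Gamma_s$ for
$s\in S_m$. For $X\in TM_i$, $i\ge1$, it contributes $-\frac16XF^s$ to $B_X$ if
it has legs along $M_i$, and $\frac1{12}XF^s$ otherwise. For both types of
brane this equals $-\frac14\lambda^i_sXf_s\Gamma_s$.

For $X\in TM_0$ the electric and magnetic contributions are
$-\frac1{24}(3f_sX+Xf_s)\Gamma_s$ and $-\frac1{24}(3f_sX-Xf_s)\Gamma_s$. Both
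equal $(-\frac14f_s(X)+\frac{r_s}{36}Xf_s)\Gamma_s$. So for
$\eps=e^{\gamma/2}\psi$ equation (\ref{kse}) becomes
\begin{gather}
\nabla^{(i)}_X\psi+\tfrac12XT_i\psi=0,\qquad
T_i=d\phi^i-\tfrac12\sum_s\lambda^i_sf_s\Gamma_s\qquad(i\ge1),\label{int}\\
\nabla^{(0)}_X\psi-\tfrac14\sum_sf_s(X)\Gamma_s\psi
+\tfrac12X\Big(d\gamma+\sum_s\frac{r_s}{18}f_s\Gamma_s\Big)\psi=0 .\label{base}
\end{gather}

Fix a point $y$ of $M_1\times\dots\times M_n$. Let $\W$ be the space of spinor
fields $\eps$ along $M_0\times\{y\}$ that satisfy (\ref{base}) and $T_i\eps=0$
for all $i$. Up to isomorphism it does not depend on $y$. Adapted Killing
spinors restrict to elements of $\W$. The next lemma shows that other Killing
spinors produce elements of $\W$ too.

\medskip
{\bf Lemma 3.} {\em Let $\eps\ne0$ be a Killing spinor. Suppose that for every
$i\ge1$ with $d_i=1$ either $\nabla^{(i)}\eps=0$ or
\begin{equation}\label{decay}
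\inf_{M_0}\ e^{\phi^i}\Big(|d\phi^i|_h+\sum_s|f_s|_h\Big)=0 .
\end{equation}
Then $\W\ne0$.}

\medskip
{\bf Proof.} Let $d_i\ge2$. Each term of $T_i$ either commutes with all
$X\in TM_i$ or anticommutes with all of them. Thus $T_iX=X\tilde T_i$ with
$\tilde T_i$ independent of $X$. Differentiating (\ref{int}) gives
\[
(\nabla^{(i)})^2_{Y,X}\,\eps=\tfrac14XY\tilde T_iT_i\eps,\qquad
R^{(i)}(X,Y)\eps=\tfrac14(YX-XY)\tilde T_iT_i\eps .
\]
By (\ref{ric}) and Ricci-flatness, $(d_i-1)X\tilde T_iT_i\eps=0$. Hence
$(\nabla^{(i)})^2\eps=0$.

Let $d_i=1$. The derivative along the $g^i$-unit vector field acts on the
space of Killing spinors, which is finite-dimensional. By (\ref{int}), the
modulus of each of its eigenvalues is bounded, at every point of $M_0$, by the
expression under the infimum in (\ref{decay}). So under (\ref{decay}) it is
nilpotent.

It follows that all internal covariant derivatives of $\eps$ of high enough
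order vanish. Let $k\ge0$ be the largest order for which they do not all
vanish. Take a non-zero component of the $k$-th derivative along a slice
$M_0\times\{y\}$. The coefficients of (\ref{int}) and (\ref{base}) are parallel
along the internal spaces. Differentiating these equations $k$ times therefore
shows that this component lies in $\W$. \qed

\medskip
{\bf Remark 2.} Condition (\ref{decay}) holds whenever there is an asymptotic
region in which $\phi^i$ stays bounded and $d\phi^i$, $f_s$ tend to zero. Some
condition on one-dimensional factors is needed: Minkowski space written with a
polar angle as $M_1$ has $\W=0$.

\medskip
Under (\ref{nondeg}) we define functions $u_s$, $H_s$ and fix $\gamma$ by
\begin{equation}\label{u}
U_s=\tfrac12\sum_tA_{st}u_t,\qquad H_s=e^{-u_s},\qquad
\gamma=-\sum_s\frac{r_s}{18}u_s .
\end{equation}

{\bf Lemma 4.} {\em Let $\det A\ne0$ and $\W\ne0$. After constant rescalings
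of the $g^i$ one has $\phi^i=\frac12\sum_s\lambda^i_su_s$, that is,
\begin{equation}\label{rule}
g=\prod_{s\in S}H_s^{r_s/9}\Big\{g^0+\sum_{i=1}^n
\Big(\prod_{s:\ i\in I_s}H_s^{-1}\Big)g^i\Big\}.
\end{equation}
For any metric of this form with $\det A\ne0$, the spinor $e^{\gamma/2}\psi$
lies in $\W$ if and only if
\begin{equation}\label{red}
f_s\Gamma_s\psi=du_s\,\psi\quad(s\in S),\qquad
\nabla^{(0)}_X\psi=\tfrac14\sum_sf_s(X)\Gamma_s\psi .
\end{equation}
The ``if'' part also holds for degenerate $A$.}

\medskip
{\bf Proof.} Put $C_s=du_s-f_s\Gamma_s$ and
$c^i=\phi^i-\frac12\sum_s\lambda^i_su_s$. By (\ref{A}) and (\ref{u}),
\[
\sum_{i\in I_t}d_ic^i=0,\qquad
T_i=dc^i+\tfrac12\sum_s\lambda^i_sC_s,\qquad
\sum_{i\in I_t}d_iT_i=\tfrac12\sum_sA_{ts}C_s .
\]
So the equations $T_i\psi=0$ imply $C_s\psi=0$, and then $dc^i\,\psi=0$. A
non-zero solution of (\ref{base}) has no zeros, so the $c^i$ are constant.
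Absorbing them into $g^i$ changes neither $\tau(I_s)$ nor $U_s$. The bracket in
(\ref{base}) equals $-\sum_s r_sC_s/18$, which gives (\ref{red}). The same
identities give the converse. \qed

\subsection{The harmonic function rule}

{\bf Theorem 1.} {\em Let (\ref{metric}), (\ref{form}) satisfy (\ref{max}),
and let $\det A\ne0$. Suppose that $\W\ne0$, as is the case when there is a
Killing spinor as in Lemma 3. Then $g$ has the form (\ref{rule}), and every
Lorentzian brane $s$, suitably oriented, satisfies
\begin{equation}\label{harm}
A_{st}=0\ \text{ for all } t\ne s,\qquad d\Phi_s=dH_s^{-1},\qquad
\Delta[g^0]H_s=0 .
\end{equation}
The space $\W$ consists of the spinors
\begin{equation}\label{eps}
\eps=\prod_{s\in S}H_s^{r_s/36}\prod_{s\in L}H_s^{-1/4}\ \eta
\end{equation}
such that
\begin{gather}
\Gamma_s\eta=\eta\quad(s\in L),\qquad
f_s\Gamma_s\eta=du_s\,\eta\quad(s\in E),\label{alg}\\
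\nabla^{(0)}_X\eta=\tfrac14\sum_{s\in E}f_s(X)\Gamma_s\eta .\label{dif}
\end{gather}
In particular, if $E=\emptyset$, then $g^0$ is Ricci-flat and admits a
parallel spinor, and the solution is an orthogonal harmonic superposition.}

\medskip
{\bf Proof.} Take a non-zero solution $\psi$ of (\ref{red}).

\emph{Step 1: single branes.} Let $s\in L$. By Lemma 1(a),
$\Gamma_s\psi=c\psi$ and $du_s=cf_s$ on a dense set, with $c=\pm1$. The closed
sets $\{\Gamma_s\psi=\pm\psi\}$ are disjoint and cover $M_0$, so $c$ is
constant. Reorient the brane so that $c=1$. Then (\ref{red}) turns into
(\ref{eps})--(\ref{dif}).

Let $s\in E$. By Lemma 1(b), wherever $f_s\ne0$ we have
\begin{equation}\label{beta}
\Gamma_s\eta=\beta_s\eta,\qquad \beta_s=f_s\wedge du_s/|f_s|^2 ,
\end{equation}
and $\beta_s$ is a unit simple bivector. Thus $E\ne\emptyset$ requires
$d_0\ge2$.

\emph{Step 2: odd entries of $A$.} Let $A_{st}$ be odd and $s\in L$. Then
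$\Gamma_t\eta$ lies in the $(-1)$-eigenspace of $\Gamma_s$. But it equals
$\eta$ or $\beta_t\eta$, and both lie in the $(+1)$-eigenspace. This is
impossible. So odd entries occur only between two Euclidean branes, and then
$d_0\ge3$ by Lemma 2(a).

\emph{Step 3: the entries $-2$.} There are two possibilities. In the first, an
electric and a magnetic brane are disjoint. One of them is Euclidean, so
$d_0=2$ and $I_t=\bar I_s$. Then $\lambda_s+\lambda_t=0$, contrary to
(\ref{nondeg}).

In the second, two magnetic branes have $d(I_s\cap I_t)=2$, which forces
$d_0=1$. Then $F^s\wedge F^t$ is a non-zero multiple of
$\tau(\bar I_s\cup\bar I_t)$. Every term of $d*F$, and every electric form, has
a leg along $M_0$. So by (\ref{max}) this term must cancel against that of
another magnetic pair $s',t'$. This gives
$\delta_{I_s}+\delta_{I_t}=\delta_{I_{s'}}+\delta_{I_{t'}}$, again contrary to
(\ref{nondeg}).

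Hence $A_{st}=0$ for $s\in L$ and $t\ne s$. For such $s$ we get $U_s=u_s$, so
$d\Phi_s=e^{u_s}du_s=dH_s^{-1}$.

\emph{Step 4: harmonicity.} The metric (\ref{rule}) obeys
$(d_0-2)\gamma+\sum_{i\ge1} d_i\phi^i=0$. Therefore
\begin{equation}\label{star}
*(d\Phi_s\wedge\tau(I_s))=\pm e^{-2U_s}(*_0d\Phi_s)\wedge\tau(\bar I_s),
\end{equation}
where $*_0$ refers to $g^0$. For $s\in L$ this is
$\mp(*_0dH_s)\wedge\tau(\bar I_s)$. If $s$ is magnetic, $dF=0$ shows that $H_s$
is harmonic.

If $s\in L$ is electric, we must show that $F\wedge F$ has no term proportional
to ${\rm vol}_{g^0}\wedge\tau(\bar I_s)$. A product $F^t\wedge F^{t'}$ can be
non-zero only in three cases:
\begin{itemize}
\item[(a)] both branes are electric and disjoint, so $A_{tt'}=-1$;
\item[(b)] an electric brane lies inside a magnetic one, so $A_{tt'}=1$;
\item[(c)] both are magnetic, $d_0\le2$ and $\bar I_t\cap\bar I_{t'}=\emptyset$,
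so $A_{tt'}=d_0-3$.
\end{itemize}
Steps 2 and 3 exclude (c). In (a) and (b) they show that both branes are
Euclidean and $d_0\ge3$. A term (a) has degree $2<d_0$ along $M_0$. A term (b)
contains the Lorentzian factor, which $\bar I_s$ does not. So $H_s$ is harmonic.

For $E=\emptyset$ the spinor $\eta$ is parallel, and (\ref{ric}) gives
$\Ric[g^0]=0$. \qed

\medskip
{\bf Corollary.} {\em A solution with $\det A\ne0$ in which some Lorentzian
brane violates the orthogonal intersection rule has no adapted Killing spinors.
If (\ref{decay}) holds for its one-dimensional factors, it has no Killing
spinors at all.}

\medskip
This applies, for any Ricci-flat internal spaces, to the solutions of
\cite{IM2,IM3} with Riemannian base, Lorentzian branes and a non-degenerate,
non-diagonal Cartan matrix. The $A_2$ dyon is an example.

\subsection{Euclidean branes}

Put $\zeta_s=\Phi_s+ie^{u_s}$ for $s\in E$. Let $\mathcal K_s$ be the smallest
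$g^0$-parallel distribution containing the gradients of $\Phi_s$ and $u_s$.
Call $s,t\in E$ \emph{linked} if $\mathcal K_s$ and $\mathcal K_t$ are not
orthogonal. Let $E_1,\dots,E_p$ be the classes generated by this relation.

\medskip
{\bf Theorem 2.} {\em Under the hypotheses of Theorem 1, assume also that
$A_{st}\le0$ for distinct $s,t\in E$. Then one of the following holds.

{\rm({\bf K})} $A$ is diagonal, and $(M_0,g^0)$ is locally a product
$K_1\times\dots\times K_p\times Z$ with
$TK_\alpha=\sum_{s\in E_\alpha}\mathcal K_s$. The factor $Z$ is Ricci-flat and
each $K_\alpha$ is K\"ahler. After reorientations, the $\zeta_s$ with
$s\in E_\alpha$ are holomorphic functions on $K_\alpha$, and
\begin{equation}\label{kric}
\Ric[K_\alpha]=\frac12\sum_{s\in E_\alpha}
\frac{|d\zeta_s|^2}{(\Imag\zeta_s)^2}.
\end{equation}

{\rm($\mathbf{A_2}$)} $E$ consists of two disjoint $M2$ branes $s=1,2$, and
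$d_0$ is $3$ or $4$. Put $P=e^{u_1}$, $Q=e^{u_2}$ and $z=\Phi_1$. Near each
point of a dense open set, $d\Phi_2=\kappa\,dz$ with a constant $\kappa\ne0$.
For $d_0=4$ the base metric is
\begin{gather}
g^0=V\big(PQ\,dz^2+P\,dP^2+\kappa^{-2}Q\,dQ^2\big)+V^{-1}\theta^2,\label{gh}\\
d\theta=\kappa^{-1}V_z\,dP\wedge dQ+\kappa^{-1}QV_P\,dQ\wedge dz
+\kappa PV_Q\,dz\wedge dP,\label{dtheta}
\end{gather}
where $V=V(z,P,Q)>0$. Consequently
\begin{equation}\label{lap}
V_{zz}+QV_{PP}+\kappa^2PV_{QQ}=0 .
\end{equation}
For $d_0=3$ the term with $\theta$ is absent and $V$ is constant.}

\medskip
{\bf Proof.} Fix a non-zero solution $\eta$ of (\ref{alg}), (\ref{dif}). Norms,
frames and $\nabla$ now refer to $g^0$.

\emph{Step 1: diagonal $A$.} All $\Gamma_s$ commute and $U_s=u_s$. We adapt the
method used by Moroianu \cite{Mor} for parallel ${\rm Spin}^c$ spinors. For
$s\in E$ let $\mathcal D_s$ be the set of $X\in TM_0$ such that
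\[
X\Gamma_s\eta=(J_sX)\,\eta
\]
for some vector $J_sX$, which is then unique. By Lemma 1(b), $J_s$ is an
isometry and $J_sX\perp X$. Multiplying the relation by $(J_sX)X$ gives
$(J_sX)\Gamma_s\eta=-X\eta$. So $J_s$ is an orthogonal complex structure on
$\mathcal D_s$.

If $X,Y,X'$ are parallel along a curve, the spinor $X'(X\Gamma_s-Y)\eta$
satisfies (\ref{dif}) along it. It therefore vanishes identically if it vanishes
at one point. Hence $\mathcal D_s$ and $J_s$ are parallel. By (\ref{alg}),
$J_sf_s=du_s$. So $\mathcal K_s$ lies in $\mathcal D_s$ and is $J_s$-invariant.

Let $s,t$ be linked. Choose non-orthogonal unit vectors $X\in\mathcal K_s$ and
$Y\in\mathcal K_t$. Lemma 2(b), applied to $X\,J_sX$ and $Y\,J_tY$, gives
$\Gamma_s\eta=\pm\Gamma_t\eta$ at one point. By (\ref{dif}) this holds
everywhere. After reorientations, all $J_s$ with $s\in E_\alpha$ thus agree and
define a parallel complex structure $J$ on $\sum_{s\in E_\alpha}\mathcal K_s$.

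The local de Rham theorem gives the product decomposition. The relation
$Jf_s=du_s$ reads $J\,d\Phi_s=d(e^{u_s})$, so $\zeta_s$ is holomorphic.

Finally, (\ref{dif}) implies $R(X,Y)\eta=\frac14\sum_{s\in E}df_s(X,Y)\Gamma_s\eta$,
where $df_s=-du_s\wedge f_s$. Since $f_s\Gamma_s\eta=du_s\eta$ and
$du_s\Gamma_s\eta=-f_s\eta$,
\begin{equation}\label{contr}
\sum_ae^a\,df_s(X,e_a)\Gamma_s\eta=-\big(du_s(X)\,du_s+f_s(X)f_s\big)\eta .
\end{equation}
By (\ref{ric}), $\Ric[g^0]=\frac12\sum_{s\in E}(du_s^2+f_s^2)$. This is
(\ref{kric}) together with $\Ric[Z]=0$.

\emph{Step 2: non-diagonal $A$, algebraic part.} By the proof of Theorem 1 and
the assumption, there are Euclidean branes $1,2$ with $A_{12}=-1$, and
$d_0\ge3$. So there are at most seven spacelike internal directions. For
$A_{12}=-1$ the dimension $d(I_1\cup I_2)$ is $6$, $8$ or $9$ for the pairs
$M2$--$M2$, $M2$--$M5$ and $M5$--$M5$ respectively. Thus we have two disjoint
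$M2$ branes, and $d_0\le4$.

Consider the part of (\ref{max}) of degree two along $M_0$. Only pairs of
disjoint electric branes contribute to it. By linear independence no other such
pair has the union $I_1\cup I_2$. Hence $d\Phi_1\wedge d\Phi_2=0$. By Lemmas
1(b) and 2(a), on the dense open set where all $f_s\ne0$ there are orthonormal
$e_1,e_2,e_3$ with
\begin{equation}\label{frame}
f_1=ae_1,\quad f_2=be_1,\quad du_1=ae_2,\quad du_2=be_3,\qquad a>0,\ b\ne0 .
\end{equation}
Writing $e_{jk}=e_j\wedge e_k$, we have $\beta_1=e_{12}$ and $\beta_2=e_{13}$.

Suppose that $t$ is a third Euclidean brane. If $A_{t1}=-1$, then $t$ is an
$M2$ brane disjoint from $I_1$. It then shares at least two directions with
$I_2$, so $A_{t2}>0$, which is excluded. By symmetry, $A_{t1}=A_{t2}=0$.

If $\Gamma_t\eta=\pm\Gamma_1\eta$, applying $\beta_2$ gives
$(\Gamma_t\mp\Gamma_1)\Gamma_2\eta=0$. By (\ref{gam}) this means
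$\Gamma_t\eta=\mp\Gamma_1\eta$, a contradiction. The same holds with $1$ and $2$
exchanged. By Lemma 2(b) the plane of $\beta_t$ is orthogonal to $e_1,e_2,e_3$,
which contradicts $d_0\le4$. Hence $E=\{1,2\}$.

\emph{Step 3: the connection.} Differentiate $\beta_s\eta=\Gamma_s\eta$ using
(\ref{dif}). This gives
$(\nabla_X\beta_s)\eta=\frac14\sum_{t\in E}f_t(X)[\Gamma_s,\Gamma_t]\eta$. Since
$\Gamma_1\Gamma_2\eta=\beta_2\beta_1\eta=e_{23}\eta$, we obtain
\begin{equation}\label{nb}
\big(\nabla_Xe_{12}-\tfrac b2e_1(X)e_{23}\big)\eta=0,\qquad
\big(\nabla_Xe_{13}+\tfrac a2e_1(X)e_{23}\big)\eta=0 .
\end{equation}

Let $d_0=4$. The two $M_0$-chiral parts of $\eta$ solve (\ref{alg}), (\ref{dif})
separately. We may therefore take $\eta$ chiral and complete the frame so that
$e_1e_2e_3e_4\eta=-\eta$. A bivector then annihilates $\eta$ exactly when it is
orthogonal to the self-dual forms
\[
\Sigma_1=e_{12}+e_{34},\qquad \Sigma_2=e_{31}+e_{24},\qquad
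\Sigma_3=e_{23}+e_{14}.
\]
These forms are orthogonal and have equal constant length. So (\ref{nb}) is
equivalent to
\begin{equation}\label{nS}
\nabla\Sigma_1=\tfrac b2e_1\otimes\Sigma_3,\quad
\nabla\Sigma_2=\tfrac a2e_1\otimes\Sigma_3,\quad
\nabla\Sigma_3=-\tfrac12e_1\otimes(b\Sigma_1+a\Sigma_2).
\end{equation}
If $d_0=3$, non-zero bivectors act invertibly, so the brackets in (\ref{nb})
vanish. Then (\ref{nS}) holds on $M_0\times\R$, with $e_4$ the closed unit form
on $\R$.

Antisymmetrizing (\ref{nS}) and using (\ref{frame}), we get
\begin{equation}\label{dS}
d\Sigma_1=\tfrac12du_2\wedge\Sigma_1,\quad
d\Sigma_2=\tfrac12du_1\wedge\Sigma_2,\quad
d\Sigma_3=\tfrac12(du_1+du_2)\wedge\Sigma_3 .
\end{equation}

\emph{Step 4: integration.} Locally $d\Phi_2=\kappa(z)dz$. Since
$U_1=u_1-u_2/2$ and $U_2=u_2-u_1/2$, we have $f_1=P^{-1}Q^{1/2}dz$ and
$f_2=\kappa Q^{-1}P^{1/2}dz$. Define $V$ and $\theta$ by $e_1=(VPQ)^{1/2}dz$
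and $e_4=V^{-1/2}\theta$. Then (\ref{frame}) gives
\[
e_2=(VP)^{1/2}dP,\qquad e_3=\kappa^{-1}(VQ)^{1/2}dQ ,
\]
so $g^0$ has the form (\ref{gh}). Equations (\ref{dS}) say that the following
forms are closed:
\begin{align*}
\Omega_1&=Q^{-1/2}\Sigma_1=VP\,dz\wedge dP+\kappa^{-1}dQ\wedge\theta,\\
\Omega_2&=P^{-1/2}\Sigma_2=\kappa^{-1}VQ\,dQ\wedge dz+dP\wedge\theta,\\
\Omega_3&=(PQ)^{-1/2}\Sigma_3=\kappa^{-1}V\,dP\wedge dQ+dz\wedge\theta .
\end{align*}
Write $d\theta=\xi\wedge\theta+\Xi$, where $\xi$ and $\Xi$ contain only
$dz,dP,dQ$. First consider the terms containing $\theta$.

In $d\Omega_3=0$ they show that $dV$ has no $\theta$-component and that
$\xi\wedge dz=0$. In $d\Omega_2=0$ they then give $\xi\wedge dP=0$, so $\xi=0$.
In $d\Omega_1=0$ they give $\kappa'=0$.

The remaining terms of the three equations give the three components of
(\ref{dtheta}), and $d^2\theta=0$ is (\ref{lap}). For $d_0=3$ we also have
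$d(V^{-1/2}\theta)=0$, whose terms containing $\theta$ give $dV=0$. \qed

\medskip
{\bf Remark 3.} Both families are related to known constructions; what
Theorem 2 adds is that there are no others. Family ({\bf K}) belongs to the
class of stringy cosmic strings and U-folds \cite{GSVY,LM,MMP}. In suitable local
holomorphic coordinates (\ref{kric}) reads
$\det(g^0_{j\bar k})=\prod_{s\in E_\alpha}\Imag\zeta_s$.

For constant $V$ and $L=\emptyset$, family ($\mathbf{A_2}$) is the solution of
\cite{GKT} with two $M5$ branes overlapping in a string, taken with linear
harmonic functions $P$ and $Q$. The function $V$ adds a Gibbons--Hawking
fibration \cite{GH}. Curved Laplace equations like (\ref{lap}) are familiar for
such overlaps \cite{Gau,LP}.

\subsection{The number of unbroken supersymmetries}

Now take a configuration (\ref{form}), (\ref{rule}), (\ref{harm}) of one of the
two types. In case ({\bf K}) let $M_0=K_1\times\dots\times K_p\times Z$
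globally, with the factors described in Theorem 2 and each $K_\alpha$ simply
connected. For $E=\emptyset$ this just says that $M_0=Z$ is Ricci-flat. In case
($\mathbf{A_2}$) let $M_0$ be a simply connected domain on which the formulae of
Theorem 2 hold.

Define a \emph{model product} $\prod_jN_j$ and a group $G$ as follows.
\begin{itemize}
\item[({\bf K})] The $N_j$ are $Z$ (if it is not a point), $M_1,\dots,M_n$, and
one flat plane for each complex dimension of each $K_\alpha$. These planes are
spanned by $e,Je$, where $e$ runs over a unitary frame at a point. The group
$G$ is generated by $\Gamma_s$, $s\in L$, and by $-e\,(Je)\,\Gamma_s$ for
$s\in E_\alpha$ and frame vectors $e\in TK_\alpha$.
\item[($\mathbf{A_2}$)] The $N_j$ are $M_1,\dots,M_n$ and $d_0$ lines with unit
vectors $e_a$. The group $G$ is generated by $\Gamma_s$, $s\in L$, by
$-e_{12}\Gamma_1$ and $-e_{13}\Gamma_2$, and, if $V$ is not constant, by
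$-e_1e_2e_3e_4$.
\end{itemize}
By (\ref{gam}) the generators are commuting involutions.

Let $\omega_j$ be the product of the frame gamma-matrices of $N_j$. The product
of all $\omega_j$ is $\pm1$. So each $\sigma\in G$ can be written uniquely as
\[
\sigma=\epsilon(\sigma)\prod_{j\in\Lambda(\sigma)}\omega_j,\qquad
\epsilon(\sigma)=\pm1,\qquad \sum_{j\in\Lambda(\sigma)}\dim N_j\ \text{ even},
\]
with the factors in a fixed order.

Let $n_j$ be the complex dimension of the space of parallel spinors on $N_j$,
and put $k_j=2^{[\dim N_j/2]}$ and $\rho_j=n_j/k_j$. If $\dim N_j$ is even and
$\omega_j^2=1$, put
\[
\chi_j=\big(n_j(+1)-n_j(-1)\big)/k_j ,
\]
where $n_j(c)$ counts parallel spinors with $\omega_j=c$. Otherwise put
$\chi_j=0$.

\medskip
{\bf Theorem 3.} {\em The space of adapted Killing spinors is isomorphic to the
space of $G$-invariant parallel spinors on the model product. Its dimension is
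$32\N$, where
\begin{equation}\label{count}
\N=\frac1{|G|}\sum_{\sigma\in G}\epsilon(\sigma)
\prod_{j\in\Lambda(\sigma)}\chi_j\prod_{j\notin\Lambda(\sigma)}\rho_j .
\end{equation}
If $\N>0$, the configuration solves all field equations of $D=11$
supergravity.}

\medskip
{\bf Proof.} By Lemma 4, the adapted Killing spinors are given by (\ref{eps}),
where $\eta$ solves (\ref{alg}), (\ref{dif}) and $\nabla^{(i)}\eta=0$ for
$i\ge1$.

\emph{Step 1: case ({\bf K}).} Let $\eta\ne0$ be a solution, and define $J_s$ as
in the proof of Theorem 2. The structures $J_s$ and $J$ are parallel and agree
on the gradients of $\Phi_s$ and $u_s$. So they agree on $\mathcal K_s$. For
linked $s,t$ we found $\Gamma_s\eta=\pm\Gamma_t\eta$, hence $J_s=\pm J_t$. The
sign is $+$, because $\langle JX,JY\rangle=\langle X,Y\rangle\ne0$ for some
$X\in\mathcal K_s$, $Y\in\mathcal K_t$. Thus $\eta$ is a section of the
subbundle $\mathcal S$ defined by
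\[
\Gamma_s\eta=\eta\quad(s\in L),\qquad
X\Gamma_s\eta=(JX)\eta\quad(s\in E_\alpha,\ X\in TK_\alpha).
\]
These conditions imply (\ref{alg}), and at a point they say that $\eta$ is
$G$-invariant. The bundle $\mathcal S$ is preserved by the connection formed
from (\ref{dif}) and the $\nabla^{(i)}$.

For $X,Y\in TK_\alpha$ the curvature of this connection is
$R(X,Y)-\frac14\sum_{s\in E_\alpha}df_s(X,Y)\Gamma_s$. Since $K_\alpha$ is
K\"ahler, $R(X,Y)$ is a linear combination of bivectors $e\,(Je)$ in a suitable
unitary frame. On $\mathcal S$ these bivectors and all $\Gamma_s$,
$s\in E_\alpha$, act in the same way. So the curvature acts there as
$\Theta(X,Y)\Gamma_s$ for a real $2$-form $\Theta$. By (\ref{ric}),
(\ref{contr}) and (\ref{kric}), $\sum_ae^a\Theta(X,e_a)\Gamma_s\eta=0$ for
$\eta\in\mathcal S$. Hence the curvature along $K_\alpha$ vanishes on
$\mathcal S$.

The curvature components mixing $K_\alpha$ with another factor vanish as well.
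The $K_\alpha$ are simply connected. So every parallel section of $\mathcal S$
over $\{{\rm point}\}\times Z\times M_1\times\dots\times M_n$ extends uniquely to
$M$. This is the required isomorphism.

\emph{Step 2: case ($\mathbf{A_2}$).} By (\ref{dtheta}) the forms $\Omega_a$ are
closed, so (\ref{dS}) holds. This implies (\ref{nS}). Indeed, two metric
connections on self-dual forms with the same $d\Sigma_a$ differ by $1$-forms
$\mu_a$ obeying $\mu_a\wedge\Sigma_b=\mu_b\wedge\Sigma_a$. In terms of the
anticommuting complex structures $J_a$ of $\Sigma_a$ this reads
$J_a\mu_a=-J_b\mu_b$ for all $a\ne b$, which forces $\mu_a=0$.

By (\ref{nS}), on spinors with $e_1e_2e_3e_4\eta=-\eta$ the spin connection in
the frame $e_a$ is $d+\frac14e_1\otimes(ae_{12}+be_{13})$. For such spinors
obeying (\ref{alg}), equation (\ref{dif}) therefore says that the frame
components are constant along $M_0$.

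The opposite chirality corresponds to $\theta\to-\theta$. By the proof of
Theorem 2, it can occur only if (\ref{dtheta}) holds with both signs, that is,
only if $V$ is constant. For constant $V$ the preceding argument applies to both
chiralities, and this also covers $d_0=3$. Again we obtain the $G$-invariant
parallel spinors of the model.

\emph{Step 3: the trace.} The dimension of the space of invariants is the
average over $G$ of the traces on the space of parallel spinors. Let $\ell$ be
the number of odd-dimensional factors of the model; it is odd. The complexified
space of parallel spinors is the tensor product of those of the $N_j$ and of an
irreducible module for a Clifford algebra with $\ell$ generators. This module
has dimension $2^{(\ell-1)/2}$, and $2^{(\ell-1)/2}\prod_j k_j=32$.

An even-dimensional $\omega_j$ acts on its own factor with trace $k_j\chi_j$.
(If $\omega_j^2=-1$, conjugation exchanges its two eigenspaces, so the trace is
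zero.) A product of a positive even number of distinct odd-dimensional
$\omega_j$ acts only on the last module, where it is traceless. This gives
(\ref{count}).

\emph{Step 4: field equations.} By the list (a)--(c) in the proof of Theorem 1,
and $d\Phi_1\wedge d\Phi_2=0$ in case ($\mathbf{A_2}$), we have $F\wedge F=0$.
By (\ref{star}), equations (\ref{max}) reduce to $d(e^{-2U_s}*_0d\Phi_s)=0$.

For $s\in L$ this is (\ref{harm}). For $s\in E$ it holds because
$dU_s\perp d\Phi_s$ and $\Phi_s$ is harmonic. In case ({\bf K}), $\Phi_s$ is the
real part of a holomorphic function. In case ($\mathbf{A_2}$), $*_0dz$ is a
constant multiple of the closed form $dP\wedge dQ\wedge\theta$, or of
$dP\wedge dQ$ if $d_0=3$, when $V$ is constant. For general $V$ we have
\[
*_0dz=(VPQ)^{-1/2}e_2\wedge e_3\wedge e_4=\kappa^{-1}dP\wedge dQ\wedge\theta ,
\]
which is closed by (\ref{dtheta}).

For the Einstein equations we use the following result
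\cite[Section 2]{Kaya}. Suppose that (\ref{max}) holds, that a non-zero Killing
spinor exists, and that the time--space components of the Einstein equations
hold in some orthonormal frame. Then all the Einstein equations hold.

In a frame adapted to the product, the Ricci tensor of (\ref{metric}) has no
time--space components. Neither has the stress tensor of a single $F^s$. For
$s\ne t$, one of $F^s,F^t$ has two internal legs that the other lacks. So all
cross terms $\langle i_XF^s,i_YF^t\rangle$ vanish, and the result applies. \qed

\medskip
{\bf Remark 4.} If all $N_j$ are flat affine spaces, (\ref{count}) gives
$\N=1/|G|$ when $-1\notin G$, and $\N=0$ otherwise. This recovers the $2^{-k}$
splitting of \cite{Iv0}. The count is exact for adapted spinors. Like
(\ref{old}), it is a lower bound for the total number of Killing spinors, which
is larger in $AdS$ throats, for example.

\section{Examples of supersymmetric solutions}

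\subsection{$M2$- and $M5$-branes}

Take one Lorentzian $M2$ brane with $(d_0,d_1)=(8,3)$. Then $G=\{1,c\,\omega_0\}$
with $c=\pm1$, and
\[
\N=\tfrac12(\rho_0+c\chi_0)\rho_1=n_0(c)\,n_1/32 .
\]
For one $M5$ brane with $(d_0,d_1)=(5,6)$ we have $G=\{1,c\,\omega_1\}$ and
$\N=n_0\,n_1(c)/32$. These are the formulae (\ref{old}).

There are no one-dimensional internal factors here. So by Lemma 3 and Theorem 1
the harmonic solutions of \cite{Iv0} are the only solutions of this shape that
admit a Killing spinor of any kind.

\subsection{$M2$-brane with a Euclidean $M5$-brane}

Let $M_1$ be the time axis, $M_2=\R^2$ and $d_3=d_0=4$. Take $I_1=\{1,2\}$ and
$I_2=\{2,3\}$, so that $A_{12}=0$. With $\zeta=\zeta_2$ and real coordinates
$\xi_1,\xi_2$ put
\[
g^0=(\Imag\zeta)^2|d\zeta|^2+(\Imag\zeta)^{-1}|d\xi_1+\zeta\,d\xi_2|^2,\qquad
H_2=1/\Imag\zeta .
\]
This metric is K\"ahler. Its determinant in the holomorphic coordinates $\zeta$
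and $\xi_1+\zeta\xi_2$ is $\Imag\zeta$, so (\ref{kric}) holds. The metric of the
fibres depends on $\zeta$, so the $\zeta$-plane is not parallel and
$\mathcal K_2=TM_0$. Let $H_1$ be any positive harmonic function.

The group $G$ has order $8$. Only the elements $1$ and $c\,\omega_3$ contribute
to (\ref{count}), where $c=\pm1$ is fixed by the orientation of the $M2$ brane.
Hence
\[
\N=n_3(c)/16 .
\]
For $M_3=K3$ this is $1/8$ for one orientation and $0$ for the other.

\subsection{$A_2$ pair with three $M2$-branes}

Let $d_0=4$ and take seven internal lines $t,y_1,\dots,y_6$. Place the Euclidean
pair along $(y_1,y_2,y_3)$ and $(y_4,y_5,y_6)$. Place Lorentzian $M2$ branes
along $(t,y_j,y_{j+3})$, $j=1,2,3$. For $V$ and the three harmonic functions one
may take any positive solutions of (\ref{lap}).

The five brane generators of $G$ are independent. The product of the three
Lorentzian ones is $\pm e_1e_2e_3e_4$. If $V$ is constant, then $\N=1/32$. If
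$V$ is not constant, then $\N=1/32$ when this sign is negative, and $\N=0$
otherwise.

\subsection{Degenerate intersection matrix}

Theorem 1 fails without (\ref{nondeg}). The dyonic membrane \cite{ILPT}
preserves half of the supersymmetry and has the form (\ref{metric}),
(\ref{form}). It has two disjoint electric sets and a magnetic set equal to
their union, so $A$ is degenerate and the intersection rule is violated.

For $d_0=1$ the theorem can fail even when all branes are Lorentzian and
$A_{st}\le0$ for $s\ne t$. Let $M_1=\R^{1,1}$ and $M_2=\dots=M_5=\R^2$. Take four
$M5$ branes
\[
I_1=\{1,2,3\},\quad I_{\bar1}=\{1,4,5\},\quad
I_2=\{1,2,4\},\quad I_{\bar2}=\{1,3,5\}.
\]
Then $A_{s\bar s}=-2$ and the other off-diagonal entries vanish. The $\Gamma_s$
commute and can be oriented to have a four-dimensional common fixed space.

Use the metric (\ref{rule}) with $g^0=dx^2$, and choose $\Phi_s$ so that
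$f_s=du_s$. By Lemma 4 there are at least four Killing spinors. Since
$U_s=u_s-u_{\bar s}$, formula (\ref{star}) turns $dF=0$ into
\[
H_s'=q_sH_{\bar s},\qquad q_s={\rm const}.
\]
The forms $F^s\wedge F^{\bar s}$ are multiples of the volume form of
$M_2\times\dots\times M_5$. They act on the fixed spinors as
$e^{-2\gamma}q_sq_{\bar s}$. So $F\wedge F=0$ exactly when
$q_1q_{\bar1}+q_2q_{\bar2}=0$. The Einstein equations then follow from
\cite{Kaya}, because $F$ has no leg along $M_1$. In particular
\[
H_1=H_{\bar1}=e^x,\qquad H_2=\cos x,\qquad H_{\bar2}=\sin x,\qquad 0<x<\pi/2,
\]
gives a solution with at least $1/8$ of the supersymmetry. Its intersections are
not orthogonal and its functions $H_s$ are not harmonic.

\section{Conclusions}

For composite $M$-branes with a Riemannian base and a non-degenerate
intersection matrix, the harmonic function rule and the orthogonal intersection
rule for Lorentzian branes are consequences of supersymmetry. If all branes are
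Lorentzian, so is the Ricci-flatness of the base. The solutions whose spinors
were constructed in \cite{Iv0,Iv1,GI} are then the only supersymmetric ones,
under the condition of Lemma 3 on one-dimensional factors.

Euclidean branes with non-positive mutual entries $A_{st}$ add exactly the
K\"ahler and $A_2$ families. Formula (\ref{count}) counts the adapted Killing
spinors in all these cases.

Three cases are not classified here: a Lorentzian base, degenerate intersection
matrices, and Euclidean pairs with $A_{st}=1$. In the last case Theorem 1 still
holds and reduces the problem to (\ref{alg}) and (\ref{dif}).

\end{document}
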